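\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[colorlinks,citecolor=red]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\one}{\mathbf 1}
\newcommand{\Lip}{\mathrm{Lip}}

\begin{document}

\title[The Lipschitz Kakeya Maximal Theorem]
{A Short Proof of the Lipschitz Kakeya Maximal Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{The Maximal Function of Lacey and Li}

The subject of this note is a maximal function, introduced by Lacey and Li
\cite{LL}, that averages over the rectangles in the plane which are partly
aligned with a Lipschitz vector field. We give a short proof of their weak
$L^2$ estimate for it. After the statement, we describe the earlier proofs and
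how this one differs from them.

Let $v$ be a Lipschitz map from $\mathbb R^2$ to the unit circle. A rectangle
$R$, of any orientation, has a length $\mathsf L(R)$, a width
$\mathsf W(R)\le \mathsf L(R)$, and a unit vector $\mathrm e$ along its long
side. Write $\mathsf{EX}(R)$ for the arc of the circle with midpoint
$\mathrm e$ and length $\mathsf W(R)/\mathsf L(R)$, and $\mathsf V(R)$ for the
set of points of $R$ at which $v$ lies in this arc. Given $0<\delta<1$, call $R$
\emph{admissible} if
\begin{equation}\label{e.admissible}
\mathsf L(R)\,\norm{v}_{\Lip}\le \tfrac1{100}
\qquad\text{and}\qquad
\abs{\mathsf V(R)}\ge\delta\abs R .
\end{equation}
The Lipschitz Kakeya maximal function is
\begin{equation}\label{e.M}
\operatorname M_{v,\delta}f(z)=\sup_{R\text{ admissible}}
\frac{\one_R(z)}{\abs R}\int_R\abs f .
\end{equation}

\begin{theorem}[Lacey and Li]\label{t.main}
For all $f\in L^2(\mathbb R^2)$ and $\lambda>0$,
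\begin{equation*}
\abs{\{\operatorname M_{v,\delta}f>\lambda\}}
\lesssim\delta^{-1}\lambda^{-2}\norm f_2^2 .
\end{equation*}
The implied constant is absolute. Thus $\operatorname M_{v,\delta}$ maps $L^2$
to $L^{2,\infty}$ with norm $\lesssim\delta^{-1/2}$, uniformly in $v$.
\end{theorem}

\bigskip

The operator arose from the conjectures of Zygmund and Stein on averages and
Hilbert transforms along Lipschitz vector fields. See the memoir \cite{LLmem}
and the recent account \cite{DP}. A solution of Stein's conjecture has been
announced in \cite{OAI}; we make no use of it.

The proof in \cite{LL,LLmem} was streamlined by Bateman and Thiele
\cite[Section 3]{BT} for fields of one variable. It was simplified again, for
Lipschitz fields, by Di~Plinio, Guo, Thiele and Zorin-Kranich \cite{DGTZ}; see
also \cite[Section 6.5]{ZK}. These proofs are covering arguments in the manner
of C\'ordoba and R.~Fefferman \cite{CF}. A subfamily of rectangles is selected
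recursively, longest first, so that each one is constrained only by its
predecessors. The rectangles that cross a given one are then regrouped and
summed over their lengths by a stopping time argument, which rests on a
geometric observation of Str\"omberg \cite{S}.

The proof below has no recursive selection, no stopping time and no dyadic
grid. We give the rectangles weights and discard a single exceptional set. Each
remaining rectangle then contains a point at which the vertical averages of the
\emph{whole} family are bounded. Through the lowest of these points we draw a
sawtooth. A rectangle that crosses a given line has to pass through the vertical
edges of the sawtooth, and their total length is bounded by its total rise. This
observation, Lemma~\ref{l.sawtooth}, treats all lengths and widths at once.

To our knowledge, the use of one exceptional set in place of the selection, and
the sawtooth lemma that it makes possible, are new in this problem. The other
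ingredients are borrowed. The division of the $L^2$ estimate into
\eqref{e.uni1} and \eqref{e.uni2}, and the way the Lipschitz condition fixes
the angle of a crossing, come from \cite{LL}. Parallelograms and the vertical
maximal function are used as in \cite{BT}. The weights are those of Katz's
linearization \cite{K1,K2}, as presented by Bateman \cite{B}. Passing to a major
subset is a standard device for weak type estimates, and sorting by dyadic
angles goes back to C\'ordoba \cite{C}. The sawtooth is a running maximum, as in
F.~Riesz's rising sun lemma.

\bigskip

We write $A\lesssim B$ if $A\le CB$ with $C$ absolute. The symbol $\abs{\,\cdot\,}$
denotes area or length, as appropriate, and $3I$, $3P$ are concentric dilates.
The only result we quote is the Hardy--Littlewood inequality on the line: if
$\operatorname M\varphi(y)$ is the supremum of the averages of $\abs\varphi$ over
the closed intervals containing $y$, then
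\begin{equation}\label{e.HL}
\abs{\{\operatorname M\varphi>t\}}\le 2t^{-1}\norm\varphi_1,\qquad t>0 .
\end{equation}

\section{Proof of Theorem~\ref{t.main}}

\subsection*{Reduction to Parallelograms}

Since the two coordinates can be interchanged, it is enough to treat the
rectangles whose long side has slope in $[-1,1]$. Put $\psi(\alpha)=\tan\alpha$
where $\abs{\tan\alpha}\le1$, and $\psi(\alpha)=\cot\alpha$ elsewhere. This
function is $\pi$-periodic and $2$-Lipschitz. Hence $u=\psi(\arg v)$ satisfies
$\norm u_{\Lip}\le4\norm v_{\Lip}$, and on $\mathsf V(R)$ it differs from the
slope of $R$ by at most $\mathsf W(R)/\mathsf L(R)$.

Enclose each admissible $R$ on which $\abs f$ has average greater than $\lambda$
in the open parallelogram
\begin{equation*}
P=\{(x,y): x\in I_P,\ \abs{y-\ell_P(x)}<W_P\}.
\end{equation*}
Here $W_P=\mathsf W(R)$ and $L_P=\mathsf L(R)$, the open interval $I_P$ has
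length $2L_P$ and is centered at the abscissa of the center of $R$, and $\ell_P$
is the affine function whose graph is the long axis of $R$. Let $s_P$ be the
slope of $\ell_P$, and $V_P=\{z\in P:\abs{u(z)-s_P}\le W_P/L_P\}$. As
$\abs P=4L_PW_P=4\abs R$, we have
\begin{equation}\label{e.P}
L_P\norm u_{\Lip}\le\tfrac1{25},\qquad
\abs{V_P}\ge\tfrac\delta4\abs P,\qquad
\int_P\abs f\ge\tfrac\lambda4\abs P .
\end{equation}
The union of these open sets contains the level set in question. By inner
regularity, it suffices to take a finite collection $\mathcal P$ of them, with
union $E$, and to prove
\begin{equation}\label{e.goal}
\lambda\abs E^{1/2}\lesssim\delta^{-1/2}\norm f_2 .
\end{equation}

One elementary fact will be used twice. If the graph of an affine function $h$
of slope $s$ meets $P$, then $\abs{h-\ell_P}<W_P$ at some point of $I_P$, and so
\begin{equation}\label{e.near}
\abs{y-h(x)}\le 2W_P+2L_P\abs{s_P-s},\qquad (x,y)\in P .
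\end{equation}

\subsection*{The Weights and the $L^2$ Condition}

Partition $E$ into measurable sets $E_P\subset P$, $P\in\mathcal P$, and put
\begin{equation*}
a_P=\frac{\abs{E_P}}{\abs P},\qquad F=\sum_{P\in\mathcal P}a_P\one_{3P}.
\end{equation*}
Call a point \emph{good} if every closed vertical segment $\Lambda$ that
contains it satisfies
\begin{equation}\label{e.good}
\int_\Lambda F=\sum_{P\in\mathcal P}a_P\abs{3P\cap\Lambda}\le36\abs\Lambda .
\end{equation}
Since $\norm F_1=9\abs E$, inequality \eqref{e.HL} on each vertical line shows
that the points which are not good form a set of area at most $\frac12\abs E$.

Let $\mathcal P'$ consist of the $P\in\mathcal P$ that contain a good point, and
fix one such point $z_P=(x_P,y_P)$ in each of them. The sets $E_P$ with
$P\notin\mathcal P'$ are disjoint and contain no good point. Therefore
\begin{equation}\label{e.mass}
\tfrac12\abs E\le\sum_{P\in\mathcal P'}a_P\abs P\le\abs E .
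\end{equation}
We shall show that
\begin{equation}\label{e.L2}
\Bigl\lVert\sum_{P\in\mathcal P'}a_P\one_P\Bigr\rVert_2^2
\lesssim\delta^{-1}\abs E .
\end{equation}
This gives \eqref{e.goal}, because by \eqref{e.mass}, \eqref{e.P} and the
Cauchy--Schwarz inequality,
\begin{equation*}
\tfrac\lambda8\abs E\le\sum_{P\in\mathcal P'}a_P\int_P\abs f
\lesssim\delta^{-1/2}\abs E^{1/2}\norm f_2 .
\end{equation*}

\subsection*{Two Uniform Estimates}

The left side of \eqref{e.L2} is at most $2\sum a_Pa_Q\abs{P\cap Q}$, where the
sum is over the pairs $P,Q\in\mathcal P'$ with $P\cap Q\ne\emptyset$ and
$L_P\le L_Q$. Every such pair has $I_P\subset3I_Q$. We put $Q$ in $\mathcal S_P$
if $\abs{s_P-s_Q}\le2W_P/L_P$, and otherwise we put $P$ in $\mathcal T_Q$. In
view of \eqref{e.mass}, the estimate \eqref{e.L2} follows from
\begin{align}
\sum_{Q\in\mathcal S_P}a_Q\abs{P\cap Q}&\lesssim\abs P,
&&P\in\mathcal P',\label{e.uni1}\\
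\sum_{P\in\mathcal T_Q}a_P\abs{P\cap Q}&\lesssim\delta^{-1}\abs Q,
&&Q\in\mathcal P'.\label{e.uni2}
\end{align}
In both proofs we slice $Q$ along the graphs of $\ell_Q+t$, $\abs t<W_Q$.

To prove \eqref{e.uni1}, let $\Lambda$ be the vertical segment of length $12W_P$
centered at $z_P$, and let $Q\in\mathcal S_P$. If one of these graphs meets $P$,
then it meets $\Lambda$, by \eqref{e.near}. It does so at a point of $3Q$, since
$x_P\in3I_Q$. Hence the values of $t$ concerned form a set of measure at most
$\abs{3Q\cap\Lambda}$, and $\abs{P\cap Q}\le2L_P\abs{3Q\cap\Lambda}$. Multiply by
$a_Q$, sum over $Q$, and apply \eqref{e.good}.

\subsection*{The Proof of (\ref{e.uni2})}

Fix $Q$ and one of the functions $\ell=\ell_Q+t$. For
$\theta\in2^{\mathbb Z}$, let $\mathcal T(\theta)$ consist of the
$P\in\mathcal T_Q$ that meet the graph of $\ell$ and have
$\theta/2<\abs{s_P-s_Q}\le\theta$. Put
\begin{equation*}
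U_\theta=\bigcup_{P\in\mathcal T(\theta)}3I_P .
\end{equation*}
The set of $x$ with $(x,\ell(x))\in P$ has length at most $4W_P/\theta$ when
$P\in\mathcal T(\theta)$. So \eqref{e.uni2} follows, on integrating over
$\abs t<W_Q$, from
\begin{equation*}
\sum_\theta\theta^{-1}\sum_{P\in\mathcal T(\theta)}a_PW_P
\lesssim\sum_\theta\abs{U_\theta}\lesssim\delta^{-1}L_Q .
\end{equation*}
These two inequalities are the content of the two lemmas below. The first lemma
does not involve the vector field, and the second does not involve the weights.

\begin{lemma}\label{l.sawtooth}
For each $\theta$ we have
$\sum_{P\in\mathcal T(\theta)}a_PW_P\lesssim\theta\abs{U_\theta}$.
\end{lemma}

\begin{proof}
The shear $(x,y)\mapsto(x,y-\ell(x))$ and the reflections in the coordinate axes
map vertical lines isometrically onto vertical lines, so they preserve
\eqref{e.good}. After the shear, the graph of $\ell$ is the $x$ axis. Divide
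$\mathcal T(\theta)$ into four classes according to the signs of $y_P$ and
$s_P$. After reflections, it is enough to treat a class $\mathcal T$ in which
every $P$ meets the $x$ axis and has
\begin{equation*}
y_P\ge0,\qquad 2W_P/L_P<s_P\le\theta .
\end{equation*}

Define
\begin{gather*}
\gamma(x)=\theta\,\abs{U_\theta\cap(-\infty,x)},\\
m(x)=\max\bigl(\{0\}\cup\{\gamma(x_P)-y_P: P\in\mathcal T,\ x_P\le x\}\bigr).
\end{gather*}
Then $m$ is a nondecreasing, right continuous step function, and
$0\le m\le\gamma\le\theta\abs{U_\theta}$. The sawtooth is the graph of
$g=\gamma-m$; see Figure~\ref{f.saw}. We have $g\ge0$, and $g(x_P)\le y_P$ for
all $P\in\mathcal T$.

\begin{figure}[ht]
\begin{tikzpicture}[scale=1.05]
\draw[gray] (-0.3,0)--(10.3,0) node[right,black]{$\ell$};
\draw (0,0)--(3,1.8);
\draw (3,0.8)--(5.5,2.3);
\draw (5.5,0.5)--(8.5,2.3);
\draw (8.5,1.3)--(10,2.2) node[right]{$g$};
\draw[line width=1.6pt] (3,0.8)--(3,1.8);
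\draw[line width=1.6pt] (5.5,0.5)--(5.5,2.3) node[above]{$\Lambda_\xi$};
\draw[line width=1.6pt] (8.5,1.3)--(8.5,2.3);
\fill (3,0.8) circle (2.4pt);
\fill (5.5,0.5) circle (2.4pt);
\fill (8.5,1.3) circle (2.4pt);
\fill (6.6,1.6) circle (2.4pt) node[right]{$z_P$};
\draw[dashed] (1,-0.4) node[left]{$h$}--(6.6,1.84);
\end{tikzpicture}
\caption{The dots are good points. The dashed line is no steeper than the
sawtooth, so it can get above it only through a vertical edge.}
\label{f.saw}
\end{figure}

At each jump $\xi$ of $m$, let $\Lambda_\xi=\{\xi\}\times[g(\xi),g(\xi-)]$ be the
vertical edge of the sawtooth. At such a point $m(\xi)=\gamma(\xi)-y_P$ for some
$P$ with $x_P=\xi$, so the lower end of $\Lambda_\xi$ is the good point $z_P$.
The length of $\Lambda_\xi$ is the size of the jump of $m$. Thus \eqref{e.good}
gives
\begin{equation}\label{e.edges}
\sum_\xi\int_{\Lambda_\xi}F\le36\sum_\xi\abs{\Lambda_\xi}
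\le36\,\theta\abs{U_\theta}.
\end{equation}

Now take $P\in\mathcal T$ and $h=\ell_P+\tau$, where $W_P<\tau<3W_P$. Let $b$ be
the left endpoint of $3I_P$. Since $P$ meets the axis, $\ell_P<W_P$ at some point
of $I_P$, and this point is at least $2L_P$ to the right of $b$. Hence
\begin{equation*}
h(b)<4W_P-2L_Ps_P<0\le g(b),\qquad\text{while}\qquad h(x_P)>y_P\ge g(x_P).
\end{equation*}
On the interval $(b,x_P]\subset U_\theta$, the function $g$ has slope
$\theta\ge s_P$ between its jumps, so $h-g$ can increase only at a jump. There
is therefore a jump $\xi\in(b,x_P]$ with $g(\xi)<h(\xi)\le g(\xi-)$, and then
$(\xi,h(\xi))\in3P\cap\Lambda_\xi$. As this holds for every $\tau$ in an interval
of length $2W_P$,
\begin{equation*}
2W_P\le\sum_\xi\abs{3P\cap\Lambda_\xi}.
\end{equation*}
Multiply by $a_P$, sum over $P\in\mathcal T$, and apply \eqref{e.edges}.
\end{proof}

\begin{lemma}\label{l.angles}
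We have $\sum_\theta\abs{U_\theta}\lesssim\delta^{-1}L_Q$.
\end{lemma}

\begin{proof}
We work in the original coordinates. Each $x$ lies in at most four of the sets
\begin{equation*}
A_\theta=\{x\in3I_Q:\theta/8<\abs{u(x,\ell(x))-s_Q}\le2\theta\},
\end{equation*}
so $\sum_\theta\abs{A_\theta}\lesssim L_Q$. It remains to see that
$\abs{U_\theta}\lesssim\delta^{-1}\abs{A_\theta}$.

Let $P\in\mathcal T(\theta)$ and $d=\abs{s_P-s_Q}$, and recall that
$d>2W_P/L_P$. For $(x,y)\in V_P$, inequality \eqref{e.near} gives
$\abs{y-\ell(x)}\le3L_Pd$. By \eqref{e.P},
\begin{equation*}
\abs{u(x,\ell(x))-s_P}\le3L_Pd\,\norm u_{\Lip}+\frac{W_P}{L_P}
\le\frac{3d}{25}+\frac d2\le\frac{3d}4 .
\end{equation*}
Thus $d/4\le\abs{u(x,\ell(x))-s_Q}\le7d/4$, and so $x\in A_\theta$. The vertical
sections of $P$ have length $2W_P$, whence
\begin{equation*}
\abs{A_\theta\cap I_P}\ge\frac{\abs{V_P}}{2W_P}\ge\frac\delta{12}\abs{3I_P}.
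\end{equation*}
It follows that $\operatorname M\one_{A_\theta}\ge\delta/12$ on $U_\theta$, and
\eqref{e.HL} gives $\abs{U_\theta}\lesssim\delta^{-1}\abs{A_\theta}$.
\end{proof}

This proves \eqref{e.uni2}, and with it Theorem~\ref{t.main}.

\end{document}
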